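# Splitting-off in Hypergraphs by Fusing Tight Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérczi, Chandrasekaran, Király, and Kulkarni proved that a vertex of a weighted hypergraph can be completely split off in strongly polynomial time without changing the local connectivities among the other vertices. We give a short proof of this theorem. Our algorithm applies each operation with the largest safe weight. If the operation is blocked before a hyperedge is used up, then the blocking set is treated as a single vertex from then on. One uncrossing step proves correctness, and counting the vertices bounds the size of the output. For $n$ vertices and $m$ hyperedges, the output has at most $m+n-2$ hyperedges, and the run-time improves from $O(n^6(n+m)^3)$ to $O(n^2(n+m)^3)$.

## 1 Introduction

Splitting-off eliminates a vertex of a graph by pairing its edges and shortcutting each pair. Lovász [11] and Mader [12] gave conditions under which this can be done without losing global and local edge-connectivity, respectively. Bérczi, Chandrasekaran, Király, and Kulkarni [1] found a hypergraph version that needs no conditions, together with a strongly polynomial-time algorithm. In this work, we give a simpler proof of their theorem, including its algorithmic part.

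**Notation.** A hypergraph $G$ has a vertex set $V$ and a set $E$ of non-empty subsets of $V$, called hyperedges. Each hyperedge $e$ has a positive integer weight $w(e)$, written in binary. For $X\subseteq V$, let $d_G(X)$ be the total weight of the hyperedges that meet both $X$ and $V-X$. For distinct vertices $u,v$, let
$$\lambda_G(u,v):=\min\{d_G(X):u\in X\subseteq V-v\}.$$
Throughout, $s\in V$ is a fixed vertex and $U:=V-s$. The input has $n\ge2$ vertices and $m$ hyperedges. An *$s$-hyperedge* is a hyperedge containing $s$ and at least one other vertex.

**Hypergraph splitting-off.** The following definition is from [1].

**Definition 1.1.** Let $\alpha$ be a positive integer.

1. To *trim* an $s$-hyperedge $e$ by $\alpha\le w(e)$, decrease $w(e)$ by $\alpha$ and increase $w(e-s)$ by $\alpha$.
2. To *merge* two $s$-hyperedges $e,f$ with $e\cap f=\{s\}$ by $\alpha\le\min\{w(e),w(f)\}$, decrease $w(e)$ and $w(f)$ by $\alpha$ and increase $w(e\cup f)$ by $\alpha$.

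Here, weight zero is the same as absence from the hypergraph. A *complete h-splitting-off at $s$* from $G$ is a hypergraph $G^*$ without $s$-hyperedges that arises from $G$ by trims and merges. It *preserves local connectivity* if $\lambda_{G^*}(u,v)=\lambda_G(u,v)$ for all distinct $u,v\in U$.

**Theorem 1.1.** *Given a hypergraph $G$ and a vertex $s$, a local connectivity preserving complete h-splitting-off at $s$ from $G$ can be found in strongly polynomial time. It has at most $m+n-2$ hyperedges, and the run-time is $O(n^2(n+m)^3)$.*

This contains the main theorem of [1] and its stronger form (Theorems 1.1 and 3.1 there), which gives $m+O(n)$ hyperedges in $O(n^6(n+m)^3)$ time.

**Earlier proofs.** As shown in [1], the existence of $G^*$ follows from a theorem of Bernáth and Király [3] on covering skew-supermodular functions. Chandrasekaran, Chekuri, and Kulkarni [4] gave another existence proof, based on the element-connectivity reduction of Chekuri and Korula [5]. Both arguments handle one unit of weight at a time, so neither gives a strongly polynomial algorithm or a polynomial bound on the number of hyperedges.

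Obtaining these two bounds is the main difficulty in [1]. The algorithm there preprocesses the instance so that the maximal tight sets are disjoint, and restores this property in every recursive call. Its analysis projects the maximal tight sets of all calls onto a shrinking ground set, proves that they form a laminar family, and combines two potential functions. Our proof needs none of these steps.

### 1.1 Proof Technique for Theorem 1.1

Like [1, 3], we work with a general requirement function.

**Definition 1.2.** A function $p:2^U\to\mathbb Z$ is *symmetric* if $p(X)=p(U-X)$ for all $X\subseteq U$. It is *skew-supermodular* if, for all $X,Y\subseteq U$,
$$p(X)+p(Y)\le\max\{\,p(X\cap Y)+p(X\cup Y),\ \ p(X-Y)+p(Y-X)\,\}.$$
For a hypergraph $G$ on $V$, the *slack* of $X\subseteq U$ is $\sigma_G(X):=d_G(X)-p(X)$. A set is *tight* if its slack is zero, and $G$ *covers* $p$ if every subset of $U$ has non-negative slack.

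Our algorithm accesses $p$ through one subproblem.

> $\mathrm{MinSlack}(G,\mathcal P,S)$. The input is a hypergraph $G$ covering $p$, a partition $\mathcal P$ of $U$, and a non-empty set $S\subseteq U$. Among the unions of parts of $\mathcal P$ that contain $S$, return a set $X$ of minimum slack, together with its slack $\beta$.

The set $U$ is always a candidate, so the minimum exists.

**Theorem 1.2.** *Let $p:2^U\to\mathbb Z$ be symmetric and skew-supermodular, and let $G$ cover $p$. Then some complete h-splitting-off at $s$ from $G$ covers $p$ and has at most $m+n-2$ hyperedges. It can be found with at most $2m+4n$ calls to $\mathrm{MinSlack}$, each on at most $m+n-2$ hyperedges, and $O(n(n+m)^2)$ further time.*

We maintain a partition of $U$ into singletons and tight sets, and only perform operations that involve at least two parts. Such operations leave the subsets of each part unaffected. By uncrossing, it then suffices to protect the unions of parts. Each operation either uses up a hyperedge or is blocked by a union of at least two parts that is now tight. In the latter case we fuse these parts into one, which can happen at most $n-2$ times.

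Merging and trimming with the largest safe weight is taken from [1]. Contracting tight sets is a classical device in graph splitting-off; see Frank's proof of Mader's theorem [6], and Bernáth and Király [2] for skew-supermodular functions. Lemma 2.2 is a form of this device. Our contribution is to use it to choose the hypergraph operations, so that their legality, the size of the output, and the run-time all follow from one partition.

The only results we use without proof are the submodularity of hypergraph cut functions and standard minimum cut algorithms. Appendix A shows that Theorem 1.2 also gives the general weak-to-strong cover theorem of [1].

## 2 Preliminaries

We first record how the operations change cut values.

**Lemma 2.1.** *Let $X\subseteq U$.*

1. *Trimming $e$ by $\alpha$ decreases $d_G(X)$ by $\alpha$ if $e-s\subseteq X$, and leaves it unchanged otherwise.*
2. *Merging $e,f$ by $\alpha$ decreases $d_G(X)$ by $\alpha$ if $X$ meets both $e$ and $f$, and leaves it unchanged otherwise.*
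3. *Every hyperedge other than an $s$-hyperedge contributes equally to $d_G(X)$ and $d_G(U-X)$.*

*Proof.* An $s$-hyperedge contributes to $d_G(X)$ exactly when it meets $X$. A hyperedge contained in $U$ contributes exactly when it meets both $X$ and $U-X$. The hyperedge $\{s\}$ never contributes. All three statements follow. ∎

The function $d_G$ is submodular and symmetric on $V$. Submodularity applied to $X,Y$ and to $X,V-Y$ shows that $d_G(X)+d_G(Y)$ is at least $d_G(X\cap Y)+d_G(X\cup Y)$ and at least $d_G(X-Y)+d_G(Y-X)$. Hence, for skew-supermodular $p$ and all $X,Y\subseteq U$,
$$\sigma_G(X)+\sigma_G(Y)\ge\min\{\,\sigma_G(X\cap Y)+\sigma_G(X\cup Y),\ \ \sigma_G(X-Y)+\sigma_G(Y-X)\,\}.\tag{1}$$

**Lemma 2.2.** *Let $p$ be skew-supermodular and let $G$ be a hypergraph on $V$. Let $\mathcal P$ be a partition of $U$ in which every non-singleton part is tight. If all subsets of parts and all unions of parts have non-negative slack, then $G$ covers $p$.*

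*Proof.* Say that $Y$ *splits* a part $P$ if $P\cap Y$ and $P-Y$ are both non-empty. We prove $\sigma_G(Y)\ge0$ by induction on the number of parts that $Y$ splits. If there are none, then $Y$ is a union of parts.

Otherwise, let $Y$ split $P$. Then $P$ is not a singleton, so $\sigma_G(P)=0$, and (1) gives
$$\sigma_G(Y)\ge\min\{\,\sigma_G(P\cap Y)+\sigma_G(P\cup Y),\ \ \sigma_G(P-Y)+\sigma_G(Y-P)\,\}.$$
The sets $P\cap Y$ and $P-Y$ are subsets of a part. The sets $P\cup Y$ and $Y-P$ split fewer parts than $Y$. So all four terms are non-negative. ∎

## 3 Local Connectivity Preserving Complete h-Splitting-Off

In this section, we derive Theorem 1.1 from Theorem 1.2 by the reduction used in [1]. For the input hypergraph $G$ and $X\subseteq U$, define
$$R(X):=\max\{\lambda_G(u,v):u\in X,\ v\in U-X\},$$
with $R(\emptyset):=R(U):=0$. The next lemma is standard (see [7] for its first part), and we include a proof.

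**Lemma 3.1.**

1. *The function $R$ is symmetric and skew-supermodular.*
2. *Given the values $\lambda_G(u,v)$, the problem $\mathrm{MinSlack}(G',\mathcal P,S)$ for $p=R$ reduces to $O(n)$ minimum source–sink cut computations in contractions of $G'$.*

*Proof.* 1. Symmetry is clear. Also $R(A\cup B)\le\max\{R(A),R(B)\}$, since a pair separated by $A\cup B$ is separated by $A$ or by $B$.

By symmetry, we must show that $R(X)+R(Y)$ is at most the sum of $R$ over one of the two pairs
$$\{X\cap Y,\ U-(X\cup Y)\},\qquad\{X-Y,\ Y-X\}.$$
Complementing $X$ or $Y$ exchanges the two pairs and leaves $R(X)$ and $R(Y)$ unchanged. So we may assume that $X\cap Y$ has the smallest $R$-value of the four sets. Then
$$R(X)\le\max\{R(X\cap Y),R(X-Y)\}=R(X-Y),$$
and likewise $R(Y)\le R(Y-X)$.

2. Let $T$ be a maximum-weight spanning tree of the complete graph on $U$ with weights $\lambda_G$. Such a tree contains a heaviest edge of every cut. Thus, for $\emptyset\ne X\subsetneq U$, the value $R(X)$ is attained by an edge of $T$.

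It therefore suffices to take the best of the candidate $U$, whose value is $d_{G'}(U)$, and the solutions of
$$\min\{d_{G'}(X)-\lambda_G(u,v):X\text{ is a union of parts},\ S\cup\{u\}\subseteq X\subseteq U-v\},$$
where $(u,v)$ ranges over both orientations of each edge of $T$. This problem is infeasible if the part containing $v$ meets $S\cup\{u\}$. Otherwise it is a minimum cut problem: contract every part, identify the parts meeting $S\cup\{u\}$ into a source, and identify $s$ and the part containing $v$ into a sink. ∎

**Proof of Theorem 1.1.** By definition, $G$ covers $R$. Apply Theorem 1.2 with $p=R$ to obtain $G^*$, and let $u,v\in U$ be distinct. Every cut has a side avoiding $s$, so $\lambda_G(u,v)$ and $\lambda_{G^*}(u,v)$ are minima over the sets $X\subseteq U$ containing exactly one of $u,v$. Each such set satisfies
$$\lambda_G(u,v)\le R(X)\le d_{G^*}(X)\le d_G(X),$$
where the last inequality is by Lemma 2.1. Minimizing over $X$ gives $\lambda_{G^*}(u,v)=\lambda_G(u,v)$.

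We use $O(n^2)$ minimum cuts to compute $\lambda_G$, and $O(n(n+m))$ more for the calls to $\mathrm{MinSlack}$. Each is in a hypergraph with at most $n$ vertices and $n+m$ hyperedges. By Lawler's construction [10], each is a maximum flow problem with $N=O(n+m)$ nodes and $M=O(n(n+m))$ arcs, which can be solved in strongly polynomial time $O(NM)$ [9, 13]. The total is $O(n^2(n+m)^3)$. The total weight of the hyperedges never increases, so all numbers are integers of polynomial length. ∎

## 4 Covering a Skew-Supermodular Function in Strongly Polynomial Time

In this section, we prove Theorem 1.2.

### 4.1 The Algorithm

The algorithm modifies $G$ in place, and $\mathcal P$ is always a partition of $U$.

> **Algorithm 1.**
>
> 1. Let $\mathcal P$ be the partition of $U$ into singletons.
> 2. While the union of the $s$-hyperedges meets at least two parts:
>    - **(a)** If some $s$-hyperedge $e$ meets at least two parts, then select the trim of $e$, and set $S:=e-s$ and $W:=w(e)$.
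>    - **(b)** Otherwise, select the merge of two $s$-hyperedges $e,f$ that meet different parts, and set $S:=(e\cup f)-s$ and $W:=\min\{w(e),w(f)\}$.
>    - **(c)** Compute $(X,\beta):=\mathrm{MinSlack}(G,\mathcal P,S)$ and set $\alpha:=\min\{W,\beta\}$. If $\alpha>0$, then perform the selected operation by $\alpha$.
>    - **(d)** If $\beta<W$, then *fuse* $X$: replace the parts contained in $X$ by the single part $X$.
> 3. Trim every remaining $s$-hyperedge by its full weight, and return the resulting hypergraph.

In case (b), the sets $e-s$ and $f-s$ lie inside different parts. Hence $e\cap f=\{s\}$ and the merge is legal. In both cases, $S$ meets at least two parts.

### 4.2 Correctness

**Lemma 4.1.** *Before and after every iteration, $G$ covers $p$ and every non-singleton part is tight.*

*Proof.* This holds initially. Suppose that it holds before an iteration, so that $\alpha\ge0$. Let $G'$ be the hypergraph after step (c). We check the hypotheses of Lemma 2.2 for $G'$ and the partition before step (d), using Lemma 2.1.

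If $Y$ is a subset of a part, then $Y$ does not contain $e-s$ in case (a), and does not meet both $e$ and $f$ in case (b). So its slack is unchanged. In particular, the non-singleton parts remain tight.

If $Y$ is a union of parts, then in case (b) it meets both $e$ and $f$ exactly when it contains $S$. So in both cases its slack drops by $\alpha$ if $S\subseteq Y$, and is unchanged otherwise. Since $\alpha\le\beta$, its slack remains non-negative.

By Lemma 2.2, $G'$ covers $p$. Finally, if $\beta<W$, then $\alpha=\beta$, so the new part $X$ is tight in $G'$. ∎

**Lemma 4.2.** *The hypergraph $G^*$ returned in Step 3 covers $p$.*

*Proof.* Let $G$ be the hypergraph at the end of the loop. If it has no $s$-hyperedges, then Lemma 4.1 applies. Otherwise, there is a part $P$ with $e-s\subseteq P$ for every $s$-hyperedge $e$. By Lemma 2.1(3),
$$d_G(P)>d_G(U-P)\ge p(U-P)=p(P).$$
Thus $P$ is not tight, so it is a singleton $\{u\}$, and $\{s,u\}$ is the only $s$-hyperedge.

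Trimming this hyperedge does not change the slack of any set avoiding $u$. By Lemma 2.1(3) and the symmetry of $p$, we have $\sigma_{G^*}(Y)=\sigma_{G^*}(U-Y)$ for every $Y\subseteq U$. One of these two sets avoids $u$, so $\sigma_{G^*}(Y)\ge0$. ∎

### 4.3 Number of Hyperedges and Run-time

**Lemma 4.3.** *The number of hyperedges never exceeds $m+n-2$, and there are at most $2m+4n$ iterations.*

*Proof.* Call an iteration *fusing* if $\beta<W$, and *exhausting* otherwise. A fusing iteration reduces the number of parts, which starts at $n-1$. So there are at most $n-2$ fusing iterations.

Every iteration creates at most one hyperedge. An exhausting iteration has $\alpha=W$, so it also deletes an $s$-hyperedge. Hence the number of hyperedges and the number of $s$-hyperedges can grow only in fusing iterations, and then by at most one. Step 3 increases neither number. This proves the first claim.

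An exhausting trim reduces the number of $s$-hyperedges, so there are at most $m+n$ exhausting trims. Thus at most $m+2n$ iterations select a trim. After an exhausting merge, the $s$-hyperedge $e\cup f$ meets two parts, so the next iteration selects a trim. Thus there are at most $m+2n$ exhausting merges. The total number of iterations is at most $n+(m+n)+(m+2n)$. ∎

**Proof of Theorem 1.2.** Algorithm 1 performs only trims and merges and leaves no $s$-hyperedge. Its output covers $p$ by Lemma 4.2. Lemma 4.3 bounds the number of hyperedges and the number of calls to $\mathrm{MinSlack}$. Apart from these calls, each iteration and Step 3 take $O(n(n+m))$ time. ∎

## 5 Conclusion

We proved the hypergraph splitting-off theorem of [1], with its size and run-time guarantees, by maintaining a partition into singletons and tight sets. Each new part pays for at most one additional hyperedge. Our algorithm uses $O(n(n+m))$ minimum cut computations, so the question in [1] of a near-linear time algorithm is not resolved here.

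## References

[1] K. Bérczi, K. Chandrasekaran, T. Király, and S. Kulkarni. Splitting-off in hypergraphs. *ICALP 2024*, LIPIcs 297, 23:1–23:20; journal version 2026. Our comparisons and theorem numbers refer to arXiv:2307.08555.

[2] A. Bernáth and T. Király. A new approach to splitting-off. *IPCO 2008*.

[3] A. Bernáth and T. Király. Covering skew-supermodular functions by hypergraphs of minimum total size. *Operations Research Letters* 37, 2009.

[4] K. Chandrasekaran, C. Chekuri, and S. Kulkarni. Hypergraph splitting-off via element-connectivity preserving reductions. arXiv:2508.18637, 2025.

[5] C. Chekuri and N. Korula. A graph reduction step preserving element-connectivity and applications. arXiv:0902.2795, 2009.

[6] A. Frank. On a theorem of Mader. *Discrete Mathematics* 101, 1992.

[7] A. Frank. *Connections in Combinatorial Optimization*. Oxford University Press, 2011.

[8] R. E. Gomory and T. C. Hu. Multi-terminal network flows. *Journal of SIAM* 9, 1961. (Source of the spanning tree idea in Lemma 3.1.)

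[9] V. King, S. Rao, and R. Tarjan. A faster deterministic maximum flow algorithm. *Journal of Algorithms* 17, 1994.

[10] E. L. Lawler. Cutsets and partitions of hypergraphs. *Networks* 3, 1973.

[11] L. Lovász. *Combinatorial Problems and Exercises*. North-Holland, 1979.

[12] W. Mader. A reduction method for edge-connectivity in graphs. *Annals of Discrete Mathematics* 3, 1978.

[13] J. B. Orlin. Max flows in $O(nm)$ time, or better. *STOC 2013*.

## Appendix A: Weak to Strong Cover

This appendix is not needed for Theorem 1.1. It recovers Theorem 1.6 of [1] in the oracle model used there. The oracle takes a hypergraph $G_0$ on $U$ and disjoint sets $S_0,T_0\subseteq U$. It returns a set $Z$ maximizing $p(Z)-d_{G_0}(Z)$ subject to $S_0\subseteq Z\subseteq U-T_0$, together with $p(Z)$.

**Corollary A.1.** *Let $p:2^U\to\mathbb Z$ be symmetric and skew-supermodular, and let $k:=|U|$. Let $H$ be a hypergraph on $U$ with $m$ hyperedges such that, for every $X\subseteq U$, the hyperedges meeting $X$ have total weight at least $p(X)$. View weights as multiplicities.*

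*Then, by repeatedly replacing two disjoint hyperedges by their union, one can obtain a hypergraph $H^*$ with $d_{H^*}\ge p$ and at most $m+k-1$ distinct hyperedges. It can be found in $O(k^2(k+m)^2)$ time using $O(k(k+m))$ oracle queries, each on $O(k+m)$ hyperedges.*

The corresponding bounds in [1] are $O(k^3(k+m)^2)$ time and $O(k^3(k+m))$ queries.

*Proof.* Add a new vertex $s$ to every hyperedge of $H$. The resulting hypergraph covers $p$. Apply Theorem 1.2 and delete $s$. Once $s$ is ignored, a trim does nothing and a merge replaces disjoint hyperedges by their union. This gives $H^*$.

It remains to implement $\mathrm{MinSlack}(G,\mathcal P,S)$. One query with $S_0=U$ gives $\sigma_G(U)$. Add each part to $G$ as a hyperedge of weight $\sigma_G(U)+1$. This does not change the slack of any union of parts, and it makes the slack of every other set larger than that of $U$. So we may minimize over all $X$ with $S\subseteq X\subseteq U$.

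As in [1], for each $t\in U-S$, replace $s$ by $t$ in all hyperedges. This does not change the cut value of any subset of $U-t$. Hence one query with $S_0=S$ and $T_0=\{t\}$ finds the best set avoiding $t$. Return the best of these sets and $U$. Each call thus uses at most $k$ queries and $O(k^2(k+m))$ time, and there are $O(k+m)$ calls. ∎
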